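\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\Act}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\hW}{\widehat{W}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Reeb links from slices of spheres]{Reeb links from slices of
holomorphic~spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geiges and Zehmisch showed that the concave end of certain
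symplectic cobordisms carries a nullhomologous Reeb link of
bounded action, and a contractible Reeb orbit in the Liouville case.
We give a short proof of their theorem. The link is obtained
as a limit of level curves of closed holomorphic spheres, by means of
the theorems of Stokes, Fubini and Arzel\`a--Ascoli. The proof uses
neither punctured curves nor the compactness theorem of symplectic
field theory, and it applies directly to degenerate contact forms.
\end{abstract}

\maketitle


\section{Introduction}
The Weinstein conjecture~\cite{wein79} asks for a closed orbit
of every Reeb flow on a closed manifold. Its strong form, due to
Abbas--Cieliebak--Hofer~\cite{ach05}, asks for finitely many
closed orbits whose homology classes add up to zero.
Geiges--Zehmisch \cite[Theorem~3.1]{geze12} proved the strong form,
with a bound on the action, for the concave ends of a large class
of symplectic cobordisms. Their result is stated below as
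Theorem~\ref{thm:main}.

The original proof attaches a cap to the cobordism, after
McDuff~\cite{mcdu91}, and finds a non-compact family of
holomorphic spheres. The contact form is perturbed so as to be
non-degenerate, and the compactness theorem of symplectic field
theory (SFT)~\cite{behwz03} makes the spheres converge to a holomorphic
building. The Reeb link is read off from the punctures of
that building, and a second limit removes the perturbation.
Later extensions of the theorem \cite{dgz14,suze17} also
pass through holomorphic buildings.

The purpose of this note is to show that there is no need for the
spheres to converge. If a sphere of area $a$ descends to depth $L$ in the
concave end, then one of its level sets is a nullhomologous family of loops
$\gamma$, of total action at most~$a$, which solve the equation of
the Reeb vector field $R$ up to the error
\[ \sum_{\gamma}\int|\dot\gamma-R(\gamma)|^2\,\rmd t\leq\frac{a}{L}.\]
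For large $L$ the isoperimetric inequality shows that none of these loops is
short. So a subsequence converges to a Reeb link as $L\to\infty$.
In the Liouville case, an innermost circle of the level set
yields the contractible orbit. This argument,
given in Section~\ref{section:slices}, replaces SFT compactness,
the asymptotic analysis of punctured curves behind it, and the
approximation by non-degenerate forms. The idea of applying the coarea
formula to holomorphic curves in a long neck in order to find periodic
orbits occurs in the work of Fish--Hofer~\cite{fiho22}; see
Section~\ref{subsection:relation} for a comparison.

The spheres are produced in Sections~\ref{section:cap}
and~\ref{section:spheres}. Here the cap, the use of the maximum principle
and the Chern number estimate are those of
\cite{mcdu91,geze12}, and we prove what we need of them. We arrange this
part as a degree argument inside a compact set, where only linear chains of
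simple spheres have to be counted. Apart from the basic local
properties of holomorphic curves we quote two textbook results about
closed spheres, Gromov compactness and generic transversality.
Both are also used in the original proof, and both are stated in
Section~\ref{subsection:quoted}.


\section{The theorem of Geiges--Zehmisch}
\label{section:theorem}
Let $\alpha$ be a contact form on a closed, non-empty manifold $M$ of
dimension $2n-1\geq 3$. We write $\xi=\ker\alpha$, and $R$ for the Reeb
vector field.

\begin{defn}
A {\bf Reeb link} is a non-empty finite family of periodic orbits
$\gamma_i\co\R/T_i\Z\to M$ of~$R$, where the periods $T_i>0$ need not be
minimal. Its {\bf total action} is $\sum T_i$. It is
{\bf nullhomologous} if $\sum[\gamma_i]=0$ in $H_1(M;\Z)$.
\end{defn}

\subsection{The hypersurface $S$}
A function $\rho$ on an almost complex manifold is strictly
plurisubharmonic if $-\rmd(\rmd\rho\circ J)(v,Jv)>0$ for all $v\neq 0$.
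Let $(P,J_P)$ be a compact, connected almost complex manifold
of dimension $2n-2$, and $\psi_P$ a strictly plurisubharmonic function
of which $\partial P$ is a regular level set. Then
$\omega_P:=-\rmd(\rmd\psi_P\circ J_P)$ is a symplectic form taming~$J_P$.
Such a function has no interior local maximum, so $\partial P$ is its
highest level. We normalise $\min\psi_P=0$.

The function $\psi:=\psi_P+|z|^2/4$ on $P\times\C$
is strictly plurisubharmonic for $J_P\oplus i$, and
$-\rmd\psi\circ(J_P\oplus i)$ is a primitive of
$\omega_P+\rmd x\wedge\rmd y$. Fix a regular value
\[ c<\min\{\max\psi_P,\,1/4\} \]
of~$\psi$. Let $S$ be a non-empty union of components of $\psi^{-1}(c)$,
and $\alpha_S$ the contact form induced on $S$ by this primitive.

\subsection{The cobordism}
We consider symplectic manifolds $(W,\omega)$ of dimension $2n$ with the
following properties.
\begin{itemize}
\item[(C1)] $W$ is compact and connected. It is $\pi$-semipositive, that is,
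a spherical class $B$ with $0<\omega(B)<\pi$ and $c_1(B)\geq 3-n$
has $c_1(B)\geq 0$.
\item[(C2)] $\partial W=\overline{M}\sqcup M_+\sqcup S$. Each of the three
parts may be disconnected, and $M_+$ may be empty.
\item[(C3)] Near $M$ there is a Liouville vector field~$Y$, pointing
inwards along~$M$, with $i_Y\omega|_{TM}=\alpha$.
\item[(C4)] $M_+$ is $J_+$-convex for some $\omega$-tame
almost complex structure $J_+$ defined near~$M_+$.
\item[(C5)] Near $S$ there is a Liouville vector field~$Y$, pointing
outwards along~$S$, with $i_Y\omega|_{TS}=\alpha_S$.
\end{itemize}

As in~\cite{geze12}, convexity in (C4) provides a closed collar $N$ of $M_+$
and a strictly plurisubharmonic function $\rho_+$ on $(N,J_+)$ that is
maximal along~$M_+$. (Take $\rho_+=\rme^{Kr}$, where $r\leq 0$ is a defining
function for $M_+$ and $K$ is large.) The {\em Liouville case\/}
is the one where $\omega=\rmd\lambda$ on all of~$W$, with
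$\lambda|_{TM}=\alpha$.

\begin{thm}[Geiges--Zehmisch]
\label{thm:main}
If $(W,\omega)$ satisfies {\rm (C1)} to {\rm (C5)}, then $(M,\alpha)$
carries a nullhomologous Reeb link of total action less than~$\pi$.
In the Liouville case it carries a Reeb orbit of period less than $\pi$
that is contractible in~$M$.
\end{thm}


\section{Capping the cobordism}
\label{section:cap}

\subsection{The manifold $X$}
We first arrange that $S$ is the entire level set $\psi^{-1}(c)$.
If $K\subset P$ is the projection of a component of $\{\psi\leq c\}$, then
the boundary of that component is the image of $K\times S^1$ under
$(p,\theta)\mapsto\bigl(p,2\sqrt{c-\psi_P(p)}\,\rme^{i\theta}\bigr)$,
so it is connected. We add to~$W$, as a disjoint union, the components of
$\{\psi\leq c\}$ whose boundary is not part of~$S$. They are exact, so
this affects neither semipositivity nor the Liouville condition. Now $W$ may
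be disconnected, but each of its components meets~$S=\psi^{-1}(c)$.

Use the flow of $Y$ to attach a cylindrical end along~$M$:
\[ \hW:=\bigl((-\infty,0]\times M,\rmd(\rme^s\alpha)\bigr)\cup_M(W,\omega).\]
In the Liouville case we take $Y$ to be given by $i_Y\omega=\lambda$. Then
$\rme^s\alpha$ extends $\lambda$ to a primitive on~$\hW$, again
denoted by~$\lambda$.

The disc $\{|z|^2\leq 4c\}$ has area $4\pi c<\pi$. Choose an area form
$\sigma$ on $\CP^1=\C\cup\{\infty\}$ that equals $\rmd x\wedge\rmd y$ near
this disc and has total area
\[ a<\pi.\]
The cap is
$C_\infty:=(P\times\CP^1)\setminus\{\psi<c\}$ with the symplectic form
$\omega_P+\sigma$. It has $(S,\alpha_S)$ as a concave boundary, so we may form
the symplectic manifold
\[ (X,\omega):=\hW\cup_S C_\infty,\qquad
\partial X=M_+\sqcup(\partial P\times\CP^1).\]
Inside the cap we single out the subsets
\[ P_\infty:=P\times\{\infty\}\quad\text{and}\quad
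V:=\{\psi_P>c\}\times\CP^1.\]
The latter is an open neighbourhood of $\partial P\times\CP^1$ in~$X$.
Every point of the cap is joined to $P_\infty$ by a radial ray, so
$X$ is connected.

By a {\em fibre\/} we mean a sphere $\{p\}\times\CP^1$ contained
in~$C_\infty$. The class $F\in H_2(X)$ of a fibre over a point of
$\partial P$ satisfies
\[ \omega(F)=a,\qquad c_1(F)=2,\qquad F\cdot P_\infty=1.\]
We fix one such fibre, and write $V_0$ for the component of $V$ containing it.

\subsection{Holomorphic curves in $X$}
Set $U:=W\setminus(M\cup S\cup N)$. We work with
$\omega$-tame almost complex structures $J$ on $X$ that are
prescribed outside $U$ as follows.
\begin{itemize}
\item[(J1)] $J=J_P\oplus i$ on~$C_\infty$.
\item[(J2)] On $(-\infty,0]\times M$ we have $J\partial_s=R$, and $J$
restricts to a fixed $\rmd\alpha$-compatible complex structure on~$\xi$,
independent of~$s$.
\item[(J3)] $J=J_+$ on~$N$.
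\end{itemize}
Such $J$ exist, since tame complex structures form a contractible space.

We use the maximum principle in the following form. If $u$ is a holomorphic
curve with connected domain, $\rho$ is strictly plurisubharmonic
near~$u(z)$, and $\rho\circ u$ has a local maximum at the interior
point~$z$, then $u$ is constant.

\begin{lem}
\label{lem:curves}
Let $u\co\Sigma\to X$ be a non-constant holomorphic sphere or closed disc.
\begin{itemize}
\item[(i)] If $u$ avoids $P_\infty$ and $u(\partial\Sigma)\subset\hW$, then
$u(\Sigma)\subset\hW$.
\item[(ii)] If $u$ is a sphere, it avoids~$M_+$. If in addition $u$ avoids $U$
or meets~$V$, it is a branched cover of a fibre.
\item[(iii)] If $u$ is a sphere, then $u^{-1}(P_\infty)$ is finite, and each
of its points contributes positively to $[u]\cdot P_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
On the compact set $u^{-1}(C_\infty)$ we write $u=(u_1,u_2)$.

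(i) Otherwise $\psi\circ u$ would have a maximum greater than $c$ on this
set, attained at an interior point.

(ii) The first claim is the maximum principle for~$\rho_+$. A sphere that
avoids $U$ lies in $(-\infty,0]\times M$, in~$N$, or in~$C_\infty$.
Exactness of $\omega$ rules out the first case, and $\rho_+$ rules out the
second. In the third case $u_1$ is constant, because $\omega_P$ is exact,
and so $u$ covers a fibre.

If $u$ meets~$V$, the maximum of $\psi_P\circ u_1$ exceeds~$c$,
and $u_1$ is constant near every point where this maximum is attained.
These points therefore form an open and closed subset of the sphere.
Hence $u$ lies in~$C_\infty$, and we are again in the third case.

(iii) By (ii) the sphere is not contained in~$P_\infty$. So
the points in question are the poles of the meromorphic function~$u_2$,
and each contributes its order.
\end{proof}


\section{Spheres that descend into the concave end}
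\label{section:spheres}

\subsection{Two standard results}
\label{subsection:quoted}
A {\em chain of length\/} $\ell\geq 0$ is a tuple $(v_0,\ldots,v_\ell)$ of
simple holomorphic spheres in $\Int(X)$, with pairwise distinct images that
all meet~$U$, such that $v_{i-1}(\infty)=v_i(0)$ for $1\leq i\leq\ell$.
Thus a chain of length $0$ is a single sphere.

\begin{itemize}
\item[(T)] {\em Transversality.} For generic $J$ subject to (J1) to (J3),
every simple sphere in $\Int(X)$ that meets $U$ is regular, and the
chains with given classes $[v_i]=B_i$ form, modulo reparametrisation,
a manifold of dimension
\[ 2n-6+2\sum_{i=0}^{\ell}c_1(B_i)-2\ell.\]
\item[(G)] {\em Gromov compactness.} A sequence of holomorphic spheres in a
class $B\neq 0$, with images in a fixed compact set, has a subsequence
with one of two properties. Either it converges smoothly after
reparametrisation, or the images converge in the Hausdorff sense to a connected
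union of simple spheres $v_0,\ldots,v_k$ with distinct images, where
$B=\sum m_i[v_i]$ for integers $m_i\geq 1$ with $\sum m_i\geq 2$.
\end{itemize}

Statement (T) is \cite[Theorem~3.1.5]{mcsa04} together with the case of
\cite[Theorem~6.2.6]{mcsa04} where the tree is linear and there are
no marked points or constant components. It suffices to vary $J$ on~$U$,
since each sphere of a chain has injective points mapped into $U$ and off the
other spheres; see \cite[Remarks 3.2.3 and~3.4.8]{mcsa04}. For (G) see
\cite[Theorem~5.3.1 and Section~2.5]{mcsa04}.
From now on $J$ is fixed as in~(T).

\subsection{The degree argument}
Let $\MM$ be the space of pairs $(u,z)$, with $u$ a holomorphic sphere in
the class $F$ and $z\in\CP^1$, modulo $\Aut(\CP^1)$. Define
$\ev\co\MM\to X$ by $\ev[u,z]=u(z)$.

Since $F\cdot P_\infty=1$, spheres in this class are simple.
Those that meet $U$ lie in $\Int(X)$ by Lemma~\ref{lem:curves}~(ii), and are
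regular by~(T). The others are fibres. They are regular too, since their
linearised operator is the Dolbeault operator of $\C^{n-1}\oplus T\CP^1$.
By the same lemma, $\ev$ maps $\ev^{-1}(V)$ diffeomorphically onto a union of
components of~$V$, including~$V_0$. Hence $\MM$ is a manifold of dimension
$2n-4+2c_1(F)=2n$, with boundary $\ev^{-1}(\partial X)$.

\begin{prop}
\label{prop:deep}
For every $L>0$ there is a holomorphic sphere in the class $F$ that meets
$(-\infty,-L]\times M$.
\end{prop}

\begin{proof}
Suppose not. Then $\ev(\MM)$ lies in a compact set $X_0\subset X$, so (G)
applies. Let $Z\subset X_0$ be the closed set of all limits
$\lim\ev[u_\nu,z_\nu]$, where $[u_\nu,z_\nu]$ is a sequence
in $\MM$ without a convergent subsequence. We claim that
\begin{itemize}
\item[$(*)$] every $x\in Z$ lies on a chain of length $\ell\geq 1$ with
$\sum c_1(v_i)\leq 2$.
\end{itemize}

By (G), the point $x$ lies on a connected union of simple spheres
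$v_0,\ldots,v_k$ with $F=\sum m_i[v_i]$ and $\sum m_i\geq 2$. Each $v_i$ has
area less than~$a$, so it is not a fibre. Hence it meets $U$ and lies
in $\Int(X)$. By Lemma~\ref{lem:curves}~(iii) exactly one of the spheres,
say~$v_0$, meets~$P_\infty$, and $m_0=1$. In particular $k\geq 1$.

For $i\geq 1$ the sphere $v_i$ lies in $\hW$ by Lemma~\ref{lem:curves}~(i),
so it defines a spherical class in $W$ of area between $0$ and~$\pi$. The case
$\ell=0$ of (T) gives $c_1(v_i)\geq 3-n$, and then (C1) gives
$c_1(v_i)\geq 0$. Since $m_0=1$, any subcollection of the spheres that
includes $v_0$ has total Chern number at most $c_1(F)=2$.

Choose a shortest sequence of at least two distinct spheres from our
collection that starts with~$v_0$, has $x$ in its union, and in which
consecutive members intersect. Renumber it as $v_0,\ldots,v_\ell$.
If $\ell\geq 2$, minimality implies that $x$ lies on~$v_\ell$, and that
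$v_{i-1}$ and $v_{i+1}$ are disjoint for $0<i<\ell$. So $v_i$ meets its two
neighbours in different points, and after reparametrisation the sequence
is a chain. This proves~$(*)$.

By (T), the chains in $(*)$ form countably many manifolds of dimension at
most $2n-4$. Thus $Z$ is covered by countably many smooth images of manifolds
of dimension at most $2n-2$. It follows that $Z$ has measure zero and is
missed by a generic arc, so $X':=\Int(X)\setminus Z$ is connected.

By the definition of~$Z$, the map $\ev\co\ev^{-1}(X')\to X'$ is proper.
Both sides are $2n$-manifolds without boundary, so the map has a
mod~$2$ degree. A point of $X'\cap V_0$ is a regular value with one preimage,
whereas a point of $X'\setminus X_0$ has none. This is a contradiction.
\end{proof}

\begin{rem}
In the Liouville case $\hW$ contains no non-constant holomorphic sphere.
Then $Z$ is empty, and (T) is needed only for $\ell=0$.
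\end{rem}


\section{From spheres to Reeb links}
\label{section:slices}

\subsection{Approximate Reeb links}
Give $M$ the Riemannian metric that equals $\rmd\alpha(\,\cdot\,,J\,\cdot\,)$
on $\xi$ and makes $R$ a unit normal to~$\xi$.

\begin{defn}
A {\bf transverse family} $\Gamma$ is a non-empty finite family of smooth
loops $\gamma_i\co\R/T_i\Z\to M$ with $\alpha(\dot\gamma_i)=1$. Its
{\bf action} and its {\bf defect} are
\[ \Act(\Gamma):=\sum_iT_i\quad\text{and}\quad
\EE(\Gamma):=\sum_i\int_0^{T_i}|\dot\gamma_i-R(\gamma_i)|^2\,\rmd t.\]
\end{defn}

Reeb links are precisely the transverse families of defect zero.

\begin{lem}
\label{lem:limit}
Let $\Gamma_\nu$ be transverse families with $\Act(\Gamma_\nu)\leq a$ and
$\EE(\Gamma_\nu)\to 0$. Then some $\Gamma_\nu$ is freely homotopic, loop by
loop, to a Reeb link of total action at most~$a$.
\end{lem}

\begin{proof}
Embed $M$ in a euclidean space and extend $\alpha$ to a compactly supported
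$1$-form there. The euclidean norm and our norm on $TM$ are equivalent.
Stokes's theorem, applied to the cone over a loop $\gamma$ in $M$ with
vertex~$\gamma(0)$, gives
\[ \int_\gamma\alpha\leq C\,\length(\gamma)^2\]
with a constant $C>0$ independent of~$\gamma$.
Suppose that $\alpha(\dot\gamma)=1$ and $\gamma$ has period~$T$. Then
$|\dot\gamma|^2=1+|\dot\gamma-R|^2$, and the Cauchy--Schwarz inequality yields
\[ T=\int_\gamma\alpha\leq CT\int_0^T|\dot\gamma|^2\,\rmd t
=CT\bigl(T+\EE(\gamma)\bigr).\]
Therefore $T\geq 1/C-\EE(\gamma)$.

For large $\nu$, then, every loop of $\Gamma_\nu$ has period at least
$1/(2C)$, and there are at most $2Ca$ loops. Pass to a subsequence
along which the number of loops is constant and the period $T_{\nu,i}$ of the
$i$th loop $\gamma_{\nu,i}$ converges to some~$T_i$.
We have $T_i>0$ and $\sum T_i\leq a$.

The loops $x_{\nu,i}(t):=\gamma_{\nu,i}(T_{\nu,i}t)$, $t\in\R/\Z$, satisfy
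\[ \int_0^1|\dot x_{\nu,i}-T_{\nu,i}R(x_{\nu,i})|^2\,\rmd t
\leq a\,\EE(\Gamma_\nu)\longrightarrow 0.\]
Their derivatives are bounded in~$L^2$, so they are equicontinuous.
By the Arzel\`a--Ascoli theorem we may assume that $x_{\nu,i}\to x_i$
uniformly, and the last estimate gives
\[ x_i(t)-x_i(0)=T_i\int_0^tR(x_i(t'))\,\rmd t'.\]
So $t\mapsto x_i(t/T_i)$ is a Reeb orbit of period~$T_i$. For large $\nu$ the
loop $x_{\nu,i}$ is uniformly close, and hence homotopic, to~$x_i$.
\end{proof}

\subsection{Slicing a sphere}
Let $u$ be a holomorphic sphere in the class~$F$. On the open set
$\Omega:=u^{-1}\bigl((-\infty,0)\times M\bigr)$ write $u=(h,f)$.
The function $h\co\Omega\to(-\infty,0)$ is proper, so its regular values
form an open set of full measure. For a regular value~$s$, the set
$\Sigma_s:=\{h\leq s\}$ is a compact surface with boundary $h^{-1}(s)$.
The {\bf slice} $\Gamma_s$ is the family of oriented loops
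$f|_{\partial\Sigma_s}$. It is nullhomologous in~$M$, since it bounds
$f|_{\Sigma_s}$.

\begin{lem}
\label{lem:slice}
If $u$ meets $(-\infty,-L]\times M$, then some slice~$\Gamma_s$,
suitably parametrised, is a transverse family with
$\Act(\Gamma_s)\leq a$ and $\EE(\Gamma_s)\leq a/L$.
\end{lem}

\begin{proof}
The sphere also meets~$P_\infty$, so $h$ takes every value in $(-L,0)$.

Write $j$ for the complex structure of $\CP^1$. At a regular point of $h$
there is a unique vector $w$ with $\rmd h(w)=1$ and $\rmd h(jw)=0$.
Write $Tu(w)=\partial_s+bR+\eta$ with $\eta\in\xi$. By (J2) we have
$Tu(jw)=R-b\,\partial_s+J\eta$. So $b=0$, that is,
\[ Tf(w)=\eta,\qquad Tf(jw)=R+J\eta.\]
The vector field $jw$ is positively tangent to $\partial\Sigma_s$, and
$f^*\alpha(jw)=1$. Its flow therefore parametrises $\Gamma_s$ as a transverse
family, with $\dot\gamma-R=J\eta$. By evaluating both sides on $(w,jw)$ we find
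\begin{equation}
\label{eqn:key}
f^*\rmd\alpha=|\dot\gamma-R|^2\;\rmd h\wedge f^*\alpha .
\end{equation}

By (J2), the form $f^*\rmd\alpha$ is non-negative on all of~$\Omega$.
For a regular value~$s$, Stokes's theorem gives
\[ \int_{\Sigma_s}f^*\rmd\alpha=\Act(\Gamma_s)
=\rme^{-s}\int_{\Sigma_s}u^*\omega\leq\rme^{-s}a.\]
Letting $s$ tend to $0$ we obtain $\int_\Omega f^*\rmd\alpha\leq a$, and
hence $\Act(\Gamma_s)\leq a$ for every regular value~$s$.
Over its regular values $h$ is a fibre bundle, so by \eqref{eqn:key} and
Fubini's theorem
\[ \int_{-L}^0\EE(\Gamma_s)\,\rmd s\leq\int_\Omega f^*\rmd\alpha\leq a.\]
Thus $\EE(\Gamma_s)\leq a/L$ for some regular value $s\in(-L,0)$.
\end{proof}

\begin{lem}
\label{lem:disc}
In the Liouville case, every non-empty slice $\Gamma_s$ contains a loop that
is contractible in~$M$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:curves}~(iii), the set $u^{-1}(P_\infty)$ is a single
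point~$z_\infty$. The boundary $\partial\Sigma_s$ consists of finitely
many disjoint circles in the plane $\CP^1\setminus\{z_\infty\}$. An innermost
one bounds a closed disc $D$ in this plane whose interior is disjoint
from $\partial\Sigma_s$. Let $\gamma$ be the corresponding loop of~$\Gamma_s$.
As in the preceding proof, $\int_\gamma\alpha>0$.

If $D\subset\Sigma_s$, then $f|_D$ contracts~$\gamma$. Otherwise
$\Int(D)$ is disjoint from~$\Sigma_s$, so $D$ and $\Sigma_s$ induce
opposite orientations on~$\partial D$. By Lemma~\ref{lem:curves}~(i) we have
$u(D)\subset\hW$, where $\omega=\rmd\lambda$. This leads to the contradiction
\[ 0\leq\int_Du^*\omega=\int_{\partial D}u^*\lambda
=-\rme^s\int_\gamma\alpha<0.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Apply Proposition~\ref{prop:deep} and Lemma~\ref{lem:slice} with
$L=\nu$ for $\nu=1,2,\ldots$ This gives nullhomologous transverse families of
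action at most $a$ and defect at most~$a/\nu$. By Lemma~\ref{lem:limit}, one
of them is homotopic, loop by loop, to a Reeb link of total action
at most $a<\pi$. This Reeb link is therefore nullhomologous. In the
Liouville case one of its orbits is contractible, by Lemma~\ref{lem:disc}.
\qed

\subsection{Relation with earlier work}
\label{subsection:relation}
The principle that holomorphic curves of small $\rmd\alpha$-area follow the
Reeb flow goes back to Hofer~\cite{hofe93}, and it has been applied to
degenerate flows before. Albers--Fuchs--Merry~\cite{afm15} adapt a part of
the proof of SFT compactness to find long cylinders converging to the
cylinder over a Reeb orbit. Cristofaro-Gardiner--Hutchings~\cite{crhu16}
use, in dimension three, the compactness theorem for holomorphic currents.
Both arguments take a limit of holomorphic curves.

The closest precedent for Section~\ref{section:slices} is
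\cite[Section~3]{fiho22}. There the coarea formula is applied to curves in a
degenerating family of necks, in order to find a periodic orbit on almost every
level of a Hamiltonian function. That setting is much more general than ours.
The resulting theorem concerns a single orbit, and makes no statement about
its homology or homotopy class.

For Theorem~\ref{thm:main} one has to carry a whole level set to the limit.
The identity~\eqref{eqn:key} controls all of its loops at once. The
isoperimetric estimate in Lemma~\ref{lem:limit}, a familiar device in the
study of action functionals, keeps them from collapsing and bounds their
number. For this reason no monotonicity lemma is required in the concave end,
nor any control over the gradients of the spheres or the
conformal type of their pieces.


\end{document}
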